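# Angular momentum localization in nearly spherical 3D billiards beyond the Heisenberg time border

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a spherical billiard whose wall has a deformation of height $\epsilon$, made of harmonics of order at most $L$. At wavenumber $k$, comparison of the Heisenberg and ergodic times has placed the end of quantum localization at $\epsilon\sim1/(Lk)$. We prove that angular momentum stays localized, for times exponential in a power of $k$, in two much larger regions: for every shape when $\epsilon\ll1/k$ and $L\ll\sqrt k$, and for Gaussian rough shapes when $\epsilon\ll1/(k\sqrt L)$ and $L\ll k$. There almost every eigenstate is either localized or exponentially close to degenerate. An exponentially weak radial potential makes almost all of them localized.

Billiards are the standard testing ground for the conjecture that chaotic systems obey Random Matrix Theory (RMT) [1]. At finite energy the conjecture can fail if the energy shell is explored by slow diffusion, because interference may stop the diffusion [2]. This effect was found in plane billiards close to a circle [3,4]. It was later analysed in terms of Breit–Wigner states [5], cantori [6] and resonant perturbation theory [7].

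Ref. [4] suggested that the planar picture extends to a rough sphere. Casati and Prosen [8] studied the 3D problem, found localized eigenstates numerically, and estimated the delocalization border as
$$\epsilon_l\approx 4\sqrt6/(Lk).\tag{1}$$
They noted that anomalous diffusion should raise this value. Rough cavities have since been studied experimentally [9], but we know of no proof of this localization in 3D. In this paper we give one, and extend the range (1) by a factor of almost $L$ in one regime and almost $\sqrt L$ in another.

The billiard is $\Omega=\{r<1+\epsilon f(\vec n)\}$, where $f$ is a real combination of spherical harmonics of order at most $L$, with $\max|f|\le1$. Ref. [8] normalizes the root mean square of $f$ instead. The ratio of the maximum to the root mean square is at most $L+1$ for any shape, $O(\sqrt L)$ for the amplitude law of [8], and logarithmic for the random shapes below.

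We first recall the classical estimates, which serve only to interpret our results. A collision changes the rescaled angular momentum $l/k$ by about $\epsilon L$. If $\epsilon L^2\gg1$, successive kicks may be treated as independent, and equilibrium is reached after $t_E\sim(\epsilon L)^{-2}$ collisions. The equilibrium distribution of $l/k$ has width $\sigma_{\rm eq}=0.2303$ [8]. The Heisenberg time is $t_H\sim k^2$ collisions, and $t_E=t_H$ gives the scaling (1).

For the quantum problem we take $H=-\nabla^2+\mu r^2$ with Dirichlet conditions and $0\le\mu\le K^{-10}$. The billiard itself is $\mu=0$. Let $\psi_i$ be orthonormal eigenfunctions, extended by zero outside $\Omega$, with energies $E_i=k_i^2$. We consider the $N$ levels in the shell
$$K\le k_i\le K+K/\ln K.$$

Let $P_l$ project on harmonics of order $l$, and put $\Lambda=\sum lP_l$. Let $g(l)=\min(l/K,1)$, and let $G$ be the compression of $g(\Lambda)$ to $\Omega$. The mean square change of the rescaled angular momentum is
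$$\Delta(t)=\frac1N\sum_{i\in{\rm shell}}\big\|(e^{iHt}Ge^{-iHt}-G)\psi_i\big\|^2 .\tag{2}$$
Relaxation to equilibrium would give $\Delta\to2\sigma_{\rm eq}^2$. We also need the coupling strength
$$\beta=\max_{L\le l,l'\le K}\|P_lfP_{l'}\|\le1 .$$
Finally, $P_\alpha$ denotes the projector on the $(2l+1)$-fold multiplet $\alpha=(n,l)$ of the unit ball.

**Theorem 1.** *Fix $0<\eta<1/2$ and put $T=\exp(K^{\eta/20})$. Let $K\to\infty$, with $\epsilon,L,f,\mu$ depending on $K$ in any way such that either*

*(a) $L\le K^{1/2-\eta}$ and $\epsilon K\to0$, or*

*(b) $L\le K^{1-\eta}$ and $\epsilon K(L\beta+\sqrt L)\le K^{-\eta}$.*

*Then $\sup_{|t|\le T}\Delta(t)\to0$. In case (b), all multiplets of the shell, except a set containing $o(N)$ states, also satisfy*
$$\|(1-P_\alpha)e^{-iHt}P_\alpha\|\le K^{-\eta/3},\qquad |t|\le T.$$

Since $\beta\le1$, case (b) already proves localization for every shape below the border (1), up to the margin $K^{-\eta}$. For random shapes it gives more.

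**Corollary.** *Let the wall be $r=1+\epsilon f_0$, where*
$$f_0=\frac{\sqrt{4\pi}}{L+1}\sum_{j\le L}\sum_m\gamma_{jm}Y_{jm},$$
*with real harmonics $Y_{jm}$ and independent standard Gaussians $\gamma_{jm}$. If $L\le K^{1-\eta}$ and $\epsilon\le K^{-1-2\eta}L^{-1/2}$, then case (b) applies with probability tending to one.*

For example, take $L=K^{0.8}$ and $\epsilon=K^{-1.45}$. Then $\epsilon L^2=K^{0.15}$, so the classical estimate applies, and it gives $t_E\sim K^{1.3}\ll t_H\sim K^2$. The criterion $t_E=t_H$ predicts ergodicity, yet the quantum state stays in its multiplet up to time $T$.

The reason is that the level density owes a factor $k$ to degeneracy, which does not help transport in $l$. A multiplet broadens only to $\epsilon k/\sqrt L$, while the $L$ multiplets coupled to it are spaced by $1/L$. The same combination $\epsilon k\sqrt L$ marks the regime of strong diagonal disorder in the planar model [4].

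Let $\sigma_i^2$ be the variance of $g(l)$ under the probabilities $\|P_l\psi_i\|^2$. An ergodic eigenstate has $\sigma_i\approx\sigma_{\rm eq}$.

**Theorem 2.** *Assume (a) or (b).*

*(i) The sum of $\sigma_i^2$ over those levels of the shell whose energy is at distance at least $2/T$ from all others is $o(N)$. This holds in particular for $\mu=0$.*

*(ii) If $\mu$ is uniform in $[0,\mu_0]$, where $T^{-1/2}\le\mu_0\le K^{-10}$, then the expectation of $N^{-1}\sum_{i\in{\rm shell}}\sigma_i^2$ tends to zero.*

We begin the proofs with some elementary facts. Put $M=\lceil K^{\eta/10}\rceil$, and let $B$ be the ball $r<1-\epsilon$. Constants $C,c$ may depend on fixed parameters but not on $K$. In both cases $\epsilon K\to0$.

The counting function of the unit ball is $2k^3/9\pi-k^2/4+o(k^2)$ [10]. By domain monotonicity, each $k_i$ differs from the corresponding level of the ball by $O(\epsilon K+\mu)=o(1)$. So the levels are asymptotically equidistributed on $k$-intervals of fixed length, and $N\asymp K^3/\ln K$. Poincaré's inequality along rays gives
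$$\|\psi_i\|_{L^2(\Omega\setminus B)}\le C\epsilon K.\tag{3}$$

Suppose that $v$ solves $(-\nabla^2+\mu r^2)v=Ev$ in $\Omega$, and that its boundary values $b(\vec n)$ obey
$$\|(K^2+\Lambda^2)b\|\le CK^2e^{-M}.\tag{4}$$
Let $\chi(r)$ be a fixed cutoff, vanishing near $0$ and equal to $1$ for $r\ge1/2$. Then $v-\chi b$ is in the domain of $H$, and $H-E$ maps it to a vector of norm $O(K^2e^{-M})$. Duhamel's formula gives $\|(e^{i(H-E)t}-1)v\|\to0$ uniformly for $|t|\le T$. We call such a $v$ *stationary*.

For $l\le(1-a)K$, with $a>0$ fixed, define
$$\cos\omega_l=\frac{l+1/2}{k},\qquad\theta_l=k(\sin\omega_l-\omega_l\cos\omega_l)+\frac\pi4 .$$
Debye's formula states that $kj_l(k)\sqrt{\sin\omega_l}=\sin\theta_l+O(1/K)$, uniformly in $l$ [10]. Put $x=k(r-1)$.

**Lemma 1.** *The radial equation at energy $k^2+2kz$ has a solution $U_l(x,z)$, regular at $r=0$ and analytic in $z$ for $|z|\le c$. Its norm in $L^2((0,1+\epsilon),r^2dr)$ is at most $C$, and at least $c$ when $z=0$. For complex $|x|\le2$ it is analytic in $x$, differs by $O(K^{-2})$ from its value at $\mu=0$, and satisfies*
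$$U_l(x,z)=\sin\big(\theta_l+(x+z)\sin\omega_l\big)+O(1/K).\tag{5}$$

*Proof.* For $\mu=0$ take $U_l=k\sqrt{\sin\omega_l}\,j_l(r\sqrt{k^2+2kz})$. Debye's formula and the differential equation give (5). Lommel's integral gives $\|U_l(\cdot,0)\|^2=\frac12\sin^2\omega_l+o(1)$.

By (5), one of the two radial operators on $(0,1)$, with Dirichlet or with Neumann condition, has no eigenvalue within $cK$ of $k^2$. Its resolvent is therefore $O(1/K)$ for small $|z|$. Define $U_l$ for all $\mu$ by keeping the corresponding boundary datum the same as for $\mu=0$. The resolvent formula gives analyticity and the norm bound. It also shows that $\mu$ changes $U_l$ by $O(\mu/K)$ in norm, and hence changes its Cauchy data by $O(K^{-2})$. ∎

We now treat case (a). The main step is that an interval of non-resonant $l$ cuts an eigenfunction into stationary pieces. We use Waterman's null-field equations [11] and an exponential weight of Combes–Thomas type [12].

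**Lemma 2.** *Fix $a,s>0$. Let $\psi$ be a normalized eigenfunction in the shell, and let $l_*+ML\le(1-a)K$. Suppose that $|U_l(0,0)|\ge s$ for $|l-l_*|\le ML$. Then, for large $K$, there is a stationary $\psi^<$ of the same energy that equals $1(\Lambda\le l_*)\psi$ in $B$ and has norm $O(\sqrt\epsilon)$ in $\Omega\setminus B$.*

*Proof.* Write $U_l(x,0)=\sum u_p(l)x^p$. Choose a second solution $V_l=\sum v_p(l)x^p$, bounded for $|x|\le2$, with $r^2(V_l\partial_xU_l-U_l\partial_xV_l)=1$. All the coefficients are bounded by $C$.

On the wall $x=\phi(\vec n):=\epsilon kf(\vec n)$, and $|\phi|\le\delta:=\epsilon k$. Define $w$ by $w\,d\vec n=k^{-1}\partial_\nu\psi\,dS$. The slope of the wall is at most $\epsilon L\to0$, so Rellich's identity gives $\|w\|\le C$.

Apply Green's formula with $U_lY_{lm}$ in $\Omega$, and with $V_lY_{lm}$ in $\Omega$ minus a small ball. This gives
$$\sum_pu_p(l)P_l\phi^pw=0,\qquad P_l\psi=U_l\,a_l\ \text{ in }B,\qquad a_l=\sum_qv_q(l)P_l\phi^qw.\tag{6}$$

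Let $w_m=\|1(|\Lambda-l_*|\le mL)w\|$. Multiplication by $\phi$ changes $l$ by at most $L$. So the first equation in (6) gives $sw_m\le C\sum_{p\ge1}\delta^pw_{m+p}$ for $m\le M$. For small $\delta$, the finite number $A=\sup_me^{M-m}w_m$ therefore obeys $A\le\max(\|w\|,A/2)$. Hence
$$w_m\le Ce^{m-M}\quad\text{for all }m\ge0.\tag{7}$$

Put $\psi^<=\sum_{l\le l_*}U_la_l$. This solves the wave equation. Since $\sum_{l\le l_*}\|a_l\|^2\le C$, its norm in $\Omega\setminus B$ is $O(\sqrt\epsilon)$. Its boundary value is
$$b=\sum_{p,q}\phi^p\,1(\Lambda\le l_*)\,u_p(\Lambda)v_q(\Lambda)\,\phi^qw .$$
By the first equation in (6), we may replace $u_pv_q$ here by $\kappa_{pq}=u_pv_q-v_pu_q$. Thus $b=\sum_nA_nw$, where
$$A_n=\sum_{p+q=n}\phi^p\,1(\Lambda\le l_*)\,\kappa_{pq}(\Lambda)\,\phi^q,\qquad\|A_n\|\le C(n+1)\delta^n .$$

We claim that this sum would vanish without the cutoff $1(\Lambda\le l_*)$. The function
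$$\sum\kappa_{pq}x^px'^q=U_l(x)V_l(x')-V_l(x)U_l(x')$$
solves the radial equation in $x$. At $x=x'$ it vanishes and has a derivative independent of $l$. By the Taylor recursion, its coefficient of $(x-x')^m$ is a polynomial in $l(l+1)$ of degree less than $m/2$.

So $\kappa_{pq}(\Lambda)$ is a polynomial in the spherical Laplacian. Without the cutoff, $A_n$ is a sum of terms $({\rm ad}_\phi^m\mathcal D)\phi^{n-m}$, where $\mathcal D$ is a differential operator of order less than $m$. Each such $m$-fold commutator with the function $\phi$ is zero, which proves the claim.

It follows that $A_nP_l=0$ for $l\le l_*-nL$, where the cutoff has no effect. Also $A_nP_l=0$ for $l>l_*+nL$, where the cutoff removes everything. The range of $A_n$ has order at most $l_*+nL$. With (7) we get
$$\|(K^2+\Lambda^2)b\|\le C\sum_n(K+nL)^2(n+1)(e\delta)^ne^{-M},$$
which is (4). ∎

*Proof of Theorem 1(a).* The barriers are supplied by the periodic orbits of the sphere. Fix a large integer $Q$ and put $s=Q^{-4}$. For $1\le p<Q/2$ let $\omega^{(p)}=\pi p/Q$ and $l_p=\lfloor k\cos\omega^{(p)}\rfloor$. We have $\partial_l\theta_l=-\omega_l$ and $\partial_l^2\theta_l=O(1/K)$. Hence, for $|l-l_p|\le ML$,
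$$\theta_l=k\sin\omega^{(p)}+\frac\pi4-\omega^{(p)}\Big(l+\frac12\Big)+O\Big(\frac{M^2L^2}K\Big).$$
The error tends to zero, and the third term is a multiple of $\pi/2Q$.

Call $k$ good if, for every $p$, the number $k\sin\omega^{(p)}+\pi/4$ is at distance at least $2s$ from $(\pi/2Q)\mathbb Z$. For good $k$, (5) shows that Lemma 2 applies at every $l_p$. The other values of $k$ form periodic families of intervals of fixed length, of total density $O(sQ^2)$. By equidistribution they contain a fraction $O(Q^{-2})+o(1)$ of the levels.

For a good level, take differences of consecutive functions $\psi^<$, and finally of $\psi$ and the last one. This splits $\psi$ into at most $Q$ stationary pieces. In $B$ these are the projections of $\psi$ on intervals of $l$ on which $g$ varies by $O(1/Q)$. Outside $B$ each has norm $o(1)$, by (3) and Lemma 2.

So $G\psi$ is within $O(1/Q)+o(1)$ of a linear combination of these pieces with coefficients in $[0,1]$. The corresponding term of (2) equals $\|(e^{i(H-E)t}-1)G\psi\|^2$. Therefore $\limsup_K\sup_{|t|\le T}\Delta(t)\le C_0Q^{-2}$, with an absolute constant $C_0$. Now let $Q\to\infty$. ∎

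In case (b) the coupling may jump over these barriers. We show instead that a typical multiplet has no resonant partner within the distance $ML$. This is a lattice point problem for the arcs
$$e(\omega)=\Big(\cos\omega,\ \frac{\sin\omega-\omega\cos\omega}\pi\Big),\qquad e^*(\omega)=\frac{(\omega,\pi)}{\sin\omega},\qquad0<\omega<\frac\pi2 .$$
Both arcs are transversal to rays and have nonzero curvature. They are dual to each other: $e\cdot e^*=1$ and $e'\cdot e^*=e\cdot e^{*\prime}=0$.

The next lemma adapts the duality iteration of Robert–Sargos and Huang [13] to nearby pairs. Their bounds have an error term larger than $R^2$, so they cannot show that most points have no partner.

**Lemma 3.** *Take either arc, call it $e$, and fix a compact interval $I\subset(0,\pi/2)$ and a translate of $\mathbb Z^2$. Let $\mathcal P(R,\gamma,\xi)$ count the pairs of lattice points $u=\rho e(\omega)$, $u'=\rho'e(\omega')$ with*
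$$\omega,\omega'\in I,\quad R\le\rho\le2R,\quad|\rho-\rho'|\le\xi,\quad\gamma\le|\omega-\omega'|\le2\gamma .$$
*For every integer $j$ and every $\kappa>0$,*
$$\mathcal P\le CR^\kappa(\xi\gamma R^3+\gamma^{1/2}R^2)\qquad\text{if }R\le\gamma^{-j/4},\ \xi\le c.\tag{8}$$

*Proof.* We may assume that $\gamma$ is small. Put $h=\gamma R$. We use induction on $j$, for both arcs and all $I$ together.

For $j\le5$ we have $h\le R^{1/5}$. There are no pairs unless $h\ge c$, and then $d=u'-u$ has length $\asymp h$. For each of the $O(h^2)$ choices of $d$,
$$\rho'-\rho=e^*(\omega)\cdot d+O(h^2/R).$$
This confines $\omega$ to $O(1)$ intervals of length $O(\xi/h+h/R)$. The corresponding sectors contain $O(R(\xi R/h+h))$ lattice points. Thus $\mathcal P\le C(\xi\gamma R^3+h^3R)$, and $h^3R\le\gamma^{1/2}R^2$.

Now let $\gamma^{-5/4}<R\le\gamma^{-(j+1)/4}$, and take $\kappa$ small. Increasing $\xi$ if necessary, we may assume $\xi\ge\gamma^{-1/2}/R$. This changes the right side of (8) by at most a factor 2. Write
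$$\rho=R\varrho,\qquad\rho'=\rho+\xi y,\qquad\omega'=\omega+\gamma z.$$
Majorize the counting conditions by a smooth, compactly supported function of $(\varrho,y,\omega,z)$ that vanishes near $z=0$ and near $\varrho=0$. Poisson summation bounds $\mathcal P$ by
$$\xi\gamma R^3\sum_{m,m'\in\mathbb Z^2}\Big|\int\mathcal A\,e^{2\pi i(m\cdot u-m'\cdot u')}d\varrho\,dy\,d\omega\,dz\Big|,$$
where $\mathcal A$ has uniformly bounded derivatives. The term $m=m'=0$ gives $O(\xi\gamma R^3)$. Two further families of terms contribute less than any power of $R$.

First, suppose $|m-m'|\ge C_1\gamma|m'|$ with $C_1$ large. Since $e$ and $e'$ are independent, the gradient of the phase in $(\varrho,\omega)$ is $\asymp R|m-m'|$. Its higher derivatives are no larger in order, so we integrate by parts repeatedly.

Second, suppose $|m-m'|<C_1\gamma|m'|$ and $\xi|m'|>R^\kappa$. Where $|m'\cdot e(\omega')|\ge c|m'|$, integration by parts in $y$ gains powers of $\xi|m'|$. Elsewhere $|m'\cdot e'(\omega')|\ge c|m'|$, and integration by parts in $z$ gains powers of $h|m'|$.

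In the remaining terms, absorb $e^{-2\pi i\xi y\,m'\cdot e(\omega')}$ into the amplitude, at a cost $R^\kappa$ per derivative. The phase is then $\lambda\varrho\Psi$, where
$$\lambda=h|m'|\ge R^{1/5},\qquad\Psi(\omega,z)=\frac{m\cdot e(\omega)-m'\cdot e(\omega+\gamma z)}{\gamma|m'|}.$$
All derivatives of $\Psi$ are bounded. Wherever $\Psi_z$ is small, curvature gives $|\Psi_{\omega z}|\ge c$, while $\Psi_{zz}=O(\gamma)$. So the Hessian is uniformly nondegenerate there.

There is at most one critical point. It is given by $m=\rho_*e^*(\omega)$ and $m'=\rho_*'e^*(\omega')$, and the phase there is $R\varrho(\rho_*-\rho_*')$. Stationary phase in $(\omega,z)$ gives a factor $O(1/\lambda)$. The $\varrho$ integral is then negligible unless $|\rho_*-\rho_*'|\le R^{\kappa-1}$. Up to a common sign, the surviving $(m,m')$ are thus pairs for the dual arc, and
$$\mathcal P\le C\xi\gamma R^3+C\sum_{R_*,\gamma_*}\frac{\xi R^2}{R_*}\,\mathcal P^*(R_*,\gamma_*,R^{\kappa-1}).$$
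Here $\mathcal P^*$ is the dual count on a slightly larger interval. The sum runs over dyadic $\gamma_*\asymp\gamma$ and dyadic $R_*\le CR^\kappa/\xi\le CR^{1+\kappa}\gamma^{1/2}$.

For small $\kappa$ we have $R_*\le R$ and $R_*\le\gamma_*^{-j/4}$, so the induction hypothesis applies. Each summand is at most
$$CR^\kappa\big(\xi\gamma R^{1+\kappa}R_*^2+\xi R_*\gamma^{1/2}R^2\big)\le CR^{2\kappa}(\xi\gamma R^3+\gamma^{1/2}R^2).$$
There are $O(\ln R)$ summands, and $\kappa$ is arbitrary. ∎

Fix $a>0$. Consider a multiplet $\alpha=(n,l_0)$ in the shell, with wavenumber $k$ and $aK\le l_0\le(1-a)K$. Put
$$W=\{l:|l-l_0|\le ML\},\qquad s=\frac1{LM^2},\qquad d_l=|U_l(0,0)|.$$
We call $\alpha$ *isolated* if
$$\sum_{l\in W,\ l\ne l_0}1/d_l\le1/s.\tag{9}$$

Almost all such multiplets are isolated. By (5), the lattice point $(l_0+\frac12,n-\frac14)$ has $\rho=k+O(1/K)$. If $d_l\le\xi$, with $s/2\le\xi\le c$, then some lattice point $(l+\frac12,n'-\frac14)$ has $|\rho'-\rho|\le C\xi$. Its angular separation from the first point is $\gamma\asymp|l-l_0|/K\le CK^{-0.9\eta}$.

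Summing (8) over dyadic $\gamma$, the number of such pairs $(\alpha,l)$ is at most $CK^{2+\kappa}(\xi ML+K^{-0.45\eta})$. Summing over dyadic $\xi$, and bounding the terms with $d_l>c$ trivially, we obtain
$$\sum_\alpha\ \sum_{l\in W,\ l\neq l_0}\min(1/d_l,2/s)\le\frac{CK^{2+\kappa}\ln K}{Ms}.$$
By Markov's inequality, (9) fails for at most $CK^{2+\kappa}\ln K/M$ multiplets. For $\kappa<\eta/10$ these contain $o(N)$ states.

For an isolated multiplet we construct a wave operator in the manner of Bloch [14]. Put $\tau=K^{-\eta/2}$.

**Lemma 4.** *In case (b), for each isolated $\alpha$ there is an orthogonal projector $\Pi$ in $L^2(\Omega)$ such that*
$$\|\Pi-P_\alpha\|\le C\tau,\qquad\|(H-k^2)\Pi\|\le CK\tau,\qquad\|(1-\Pi)H\Pi\|\le CK^2e^{-M}.$$

*Proof.* Expand
$$U_l(x,z)=\sum_qU_{l,q}(x)z^q=\sum_{p,q}u_{pq}(l)x^pz^q,\qquad|u_{pq}|\le C^{q+1}.$$
We seek a matrix $Z$ on ${\rm Ran}\,P_{l_0}$ and a map $X=(X_l)_{l\in W}$ from ${\rm Ran}\,P_{l_0}$ to $\bigoplus_{l\in W}{\rm Ran}\,P_l$, with $X_{l_0}=1$. The map
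$$J=\sum_{l\in W}\sum_qU_{l,q}\,X_lZ^q$$
satisfies $(-\nabla^2+\mu r^2)J=J(k^2+2kZ)$ exactly. With $\phi=\epsilon kf$, its boundary value is $b=\sum_{p,q}\phi^pu_{pq}(\Lambda)XZ^q$. We solve $P_Wb=0$, where $P_W=\sum_{l\in W}P_l$.

Let $D$ be the diagonal operator with entries $d_l$, except that the entry at $l_0$ is $s$. Let $\Gamma$ be the diagonal weight $\exp\lceil|l-l_0|/L\rceil$. The exponent changes by at most one under $\phi$, so $\|\Gamma\phi\Gamma^{-1}\|\le5\epsilon k$. In the variables $\hat X=s^{-1/2}D^{1/2}\Gamma X$ and $\hat Z=Z/s$, the equation becomes
$$\sum_{p,q}T_{pq}\hat X\hat Z^q=0,\qquad T_{pq}=s^qD^{-1/2}\Gamma P_W\phi^pu_{pq}(\Lambda)\Gamma^{-1}D^{-1/2},\tag{10}$$
with $\hat X_{l_0}=1$.

For $p=1$, the $(l,l')$ block of $T_{1q}$ has norm at most $C^{q+1}s^q\epsilon k\beta/\sqrt{D_lD_{l'}}$. By (9), $\|T_{1q}\|\le C^{q+1}s^q\epsilon k\beta/s$. For $p\ge2$ we have $\|T_{pq}\|\le C^{q+1}s^q(5\epsilon k)^p/s$. Hypothesis (b) therefore gives
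$$\sum_{p\ge1}\|T_{pq}\|\le C^{q+1}s^q\tau .$$

The operators $T_{0q}$ are diagonal, and Lemma 1 gives the following.

- $T_{00}$ is $\pm1$ for $l\ne l_0$, and $O(K^{-2}/s)=O(\tau)$ at $l_0$.
- $T_{01}$ is bounded, and its entry at $l_0$ is bounded away from zero.
- $\|T_{0q}\|\le C^{q+1}s^{q-1}$ for $q\ge2$.

So in the unknowns $(\hat X_l)_{l\ne l_0}$ and $\hat Z$, equation (10) has a linear part with bounded inverse. The remainder has size and Lipschitz constant $O(\tau)$ on a ball of radius $C\tau$; its terms with $p=0$ that involve the unknowns are at least quadratic. The contraction principle gives a solution in this ball.

Consequently $\|\Gamma X\|\le2$ and $\|\Gamma b\|\le C$. Since $b$ vanishes on $W$, it satisfies (4). The corrected map $\tilde J=J-\chi b$ takes values in the domain of $H$, and
$$H\tilde J=\tilde J(k^2+2kZ)+O(K^2e^{-M}).$$
By Lemma 1, $\tilde J$ is within $O(\tau+\sqrt\epsilon)=O(\tau)$ of a multiple, of size $\asymp1$, of an isometry onto the multiplet. Take $\Pi$ to be the projector on its range. ∎

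*Proof of Theorem 1(b).* By Lemma 4 and Duhamel's formula, $\|(1-\Pi)e^{-iHt}\Pi\|=o(\tau)$ for $|t|\le T$. Since $\|\Pi-P_\alpha\|\le C\tau$, this gives the stated bound for isolated multiplets. We also have $\|(G-g(l_0))\Pi\|\le C\tau$. Hence $F=e^{iHt}Ge^{-iHt}-G$ obeys $\|FP_\alpha\|\le C\tau$.

Let $\Pi_S$ be the spectral projector of the shell. Let $P$ be the sum of the $P_\alpha$ over isolated multiplets whose wavenumber is at distance more than 1 from the ends of the shell. For these, Lemma 4 gives $\|(1-\Pi_S)P_\alpha\|\le C\tau$.

Consecutive zeros of $j_l$ are at least $\pi$ apart. So the multiplets with $l_0<aK$ or $l_0>(1-a)K$ contain at most $C_0aN$ states, with $C_0$ absolute. Thus ${\rm Tr}\,\Pi_SP\ge(1-C_0a-o(1))N$. Using $\|F\|\le1$ and the orthogonality of the $P_\alpha$,
$$N\Delta(t)\le2\|FP\|_{HS}^2+2\,{\rm Tr}\,\Pi_S(1-P)\le(2C_0a+o(1))N .$$
Letting $a\to0$ sufficiently slowly proves both assertions. ∎

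*Proof of the Corollary.* We use the following inequality [15]. A Gaussian series $\sum_a\gamma_aA_a$ of $d_1\times d_2$ matrices has norm above $u$ with probability at most $(d_1+d_2)e^{-u^2/2v}$, where
$$v=\max\Big(\Big\|\sum A_aA_a^\dagger\Big\|,\Big\|\sum A_a^\dagger A_a\Big\|\Big).$$

Let $c_0(\vartheta)$ be the covariance of $f_0$ at angular distance $\vartheta$, and let $p_l$ be the Legendre polynomials. For the series $P_lf_0P_{l'}$, rotation invariance makes $\sum A_aA_a^\dagger$ the scalar
$$\Big(l'+\frac12\Big)\int_0^\pi c_0(\vartheta)\,p_l(\cos\vartheta)\,p_{l'}(\cos\vartheta)\sin\vartheta\,d\vartheta .$$
Nonzero blocks with $l,l'\ge L$ have $l\asymp l'$. Bernstein's bound $p_l(\cos\vartheta)^2\le2/(\pi l\sin\vartheta)$ then gives $v\le C\int|c_0|\,d\vartheta$.

Now $|c_0|\le1$ and $\int c_0^2\sin\vartheta\,d\vartheta=2/(L+1)^2$. Apply Cauchy–Schwarz at distance more than $1/L$ from the poles. This yields $v\le C\sqrt{\ln(2L)}/L$.

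A union bound over $l,l'$ gives $\beta(f_0)\le CL^{-1/2}\ln K$ with probability tending to one. A union bound on a net of mesh $c/L$, with $|\nabla f_0|\le L\max|f_0|$, likewise gives $\max|f_0|\le C\sqrt{\ln K}$. After normalizing $f_0$ by its maximum, (b) follows. ∎

We turn to the eigenstates and the spectrum. Varying a parameter to exclude clustering of levels is an idea used by Hassell and by Gomes [16].

*Proof of Theorem 2.* Averaging (2) over $0\le t\le T$ gives, uniformly in $\mu$,
$$\sum_{i\in{\rm shell}}\ \sum_{j:\,|E_j-E_i|\ge2/T}|G_{ij}|^2=o(N).\tag{11}$$
By (3), $\sigma_i^2=\sum_{j\ne i}|G_{ij}|^2+o(1)$. This proves (i).

For (ii), let $S_m(\mu)$ be the sum of the lowest $m$ energies. It is concave in $\mu$, with slope between $0$ and $Cm$. Outside a discrete set of $\mu$, analytic perturbation theory gives $(r^2)_{ij}=0$ for degenerate pairs $i\neq j$, and
$$-S_m''=2\sum_{i\le m<j}\frac{|(r^2)_{ij}|^2}{E_j-E_i}.$$
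Integrate over $\mu$ and sum over $m\le CK^3$. The expectation of $\sum|(r^2)_{ij}|^2$, over $i$ in the shell and $j\neq i$ with $|E_j-E_i|<2/T$, is then at most $CK^6/(T\mu_0)\to0$. Combined with (11) and Cauchy–Schwarz, this shows that
$$\mathcal C_i:=\sum_{j\ne i}G_{ij}(r^2)_{ji}=\big\langle G\psi_i,\big(r^2-(r^2)_{ii}\big)\psi_i\big\rangle$$
satisfies $\mathbb E\,N^{-1}\sum_i|\mathcal C_i|\to0$.

It remains to relate $\mathcal C_i$ to $\sigma_i$. In $B$, the radial dependence of $rP_l\psi_i$ is given by the regular solution $y$ of
$$y''=qy,\qquad q=l(l+1)/r^2+\mu r^2-k_i^2.$$
We claim that the mean of $r^2$ with weight $y^2$ on $(0,r_0)$, where $r_0=1-\epsilon$, is $\frac13+\frac23g(l)^2+o(1)$ uniformly in $l$.

For $l\le(1-a)K$, multiply the identity $(y^2)'''=4q(y^2)'+2q'y^2$ by $r^3-r_0^2r$ and integrate. By Lemma 1 the boundary terms are $O(K)\int y^2$. Hence
$$\int_0^{r_0}\big(8l(l+1)-12k_i^2r^2+4k_i^2r_0^2\big)y^2dr=O(K)\int_0^{r_0}y^2dr,$$
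which gives the claim in this range.

For $l>(1-a)K$ we have $q\ge caK^2$ on $r<1-2a$. The inequality $\int q\chi_1^2y^2\le\int\chi_1'^2y^2$, for a cutoff $\chi_1$ supported there, shows that the relative mass in $r<1-3a$ is $o(1)$. So the mean is $1-O(a)-o(1)$. Since $a$ is arbitrary, the claim follows.

Together with (3), the claim gives $\mathcal C_i=\frac23{\rm Cov}(g,g^2)+o(1)$, the covariance being taken with the probabilities $\|P_l\psi_i\|^2$. For two independent copies $g,g'$,
$${\rm Cov}(g,g^2)=\tfrac12\langle(g-g')^2(g+g')\rangle\ge\tfrac12\langle|g-g'|^3\rangle\ge\sqrt2\,\sigma_i^3 .$$
This proves (ii). ∎

RMT predicts both level repulsion and ergodic eigenstates. By Theorem 2(i), at least one of these predictions fails in the pure billiard throughout regions (a) and (b). The sums in (2) and in Theorem 2 have nonnegative terms. So their bounds also hold within any symmetry class containing a fixed fraction of the levels, such as the cubic class of [8].

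To summarize, we have proved quantum localization of angular momentum in nearly spherical 3D billiards for deformations larger than (1) by a power of $k$. The result covers every shape with $L\le k^{1/2-\eta}$ and $\epsilon k\to0$, and typical rough shapes with $L\le k^{1-\eta}$ and $\epsilon\le k^{-1-2\eta}L^{-1/2}$.

The statements are asymptotic and give no numerical border at the parameters of [8]. We have not proved the classical diffusion law. It is not expected to hold in region (a), where $\epsilon L^2\to0$ and part of the confinement may be classical. Nor have we proved delocalization above the new borders, although we expect $1/(k\sqrt L)$ to be the true scale for Gaussian shapes with $L\gg\sqrt k$. For $\mu=0$, exponentially close degeneracies between distant angular momenta remain possible.

Our results concern closed cavities. For optical resonators [17], where light escapes once its angular momentum falls below a critical value, they suggest a tolerance to surface roughness well above that given by (1).
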